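# Sharp restriction of logarithmic spectral windows to arbitrary hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove optimal $L^2(M)\to L^q(\Sigma)$ bounds for spectral windows of width $1/\log\lambda$, where $M$ has nonpositive curvature and bounded geometry and $\Sigma$ is an arbitrary smooth hypersurface with uniform local bounds. Such bounds were known for $q>2n/(n-1)$. We treat $2<q\le 2n/(n-1)$, and also $q=2$ on surfaces and locally symmetric spaces. On negatively curved even asymptotically hyperbolic surfaces we deduce lossless bounds for windows of any width on general curves.

## 1. Results

Let $(M,g)$ be a complete manifold of dimension $n\ge2$ with bounded geometry: the injectivity radius is positive, and the curvature tensor and all its covariant derivatives are bounded. Put $P=\sqrt{-\Delta}$ and $d=n-1$.

Call a hypersurface $\Sigma$ *uniform* if it is covered by sets $\{x_n=0,\ |x|\le r_0\}$ in boundedly overlapping charts on $B(0,2r_0)$, in which $g$, $g^{-1}$ and all their derivatives are uniformly bounded. This includes the uniformly embedded hypersurfaces of [Z] and all compact immersed hypersurfaces. Geodesics may have any order of contact with $\Sigma$. Set
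$$
\mathcal N_q(\lambda,\delta)=\|\mathbf 1_{[\lambda,\lambda+\delta]}(P)\|_{L^2(M)\to L^q(\Sigma)},\qquad
\mu(q)=\max\Big\{\frac d4-\frac{d-1}{2q},\ \frac d2-\frac dq\Big\}.
$$
The two expressions agree at $q_c=2n/(n-1)$.

### Previous results

Burq, Gérard and Tzvetkov [BGT] and Hu [Hu] proved
$$
\mathcal N_q(\lambda,1)\lesssim(1+\lambda)^{\mu(q)},\qquad 2\le q\le\infty. \tag{1.1}
$$
See also Tacy [Ta], and [Z, §2.2] for bounded geometry. In nonpositive curvature the following improvements are known.

- For $q>q_c$, one has $\mathcal N_q(\lambda,1/\log\lambda)\lesssim\lambda^{\mu(q)}(\log\lambda)^{-1/2}$. This is due to Chen [Ch] for compact $M$ and to Z. Zhang [Z, Theorem 1] in general. Their theorems also cover higher codimension for all $q>2$.
- For $q\le q_c$, the results I know of concern surfaces. On geodesic segments, after work of Blair–Sogge [BS2] and Xi–Zhang [XZ], Blair [B1] obtained the gain $(\log\lambda)^{-1/4}$ for $2\le q\le4$. In negative curvature the gain is $(\log\lambda)^{-1/2}$; see [CZ1] and [Z, Proposition 2.9]. Park [Pa] treated curves of nonvanishing geodesic curvature.
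- On negatively curved even asymptotically hyperbolic surfaces, [Z, Theorem 2] gives $\mathcal N_q\lesssim\lambda^{\mu(q)}\delta^{1/2}$ for all $0<\delta\le1$, when $\Sigma$ is a nontrapped geodesic and $q>2$.

For norms on $M$ itself, the sharp critical and subcritical bounds are due to Huang and Sogge [HS], with extensions in [HSTZ] and [CZ2].

### New results

**Theorem 1.** Let $M$ have nonpositive sectional curvature and let $\Sigma$ be a uniform hypersurface. Let $2<q\le q_c$, $\lambda\ge e$ and $1/\log\lambda\le\delta\le1$.

**(a)** $\mathcal N_q(\lambda,\delta)\lesssim(\lambda\delta)^{\mu(q)}$.

**(b)** If also $\operatorname{Ric}\le-a^2<0$, then $\mathcal N_q(\lambda,\delta)\lesssim\lambda^{\mu(q)}\delta^{1/2}$.

**(c)** If $n=2$, both statements hold for $q=2$. If $M$ is locally symmetric, (a) holds for $q=2$, and so does (b) when the sectional curvature is negative.

**(d)** For closed $M$, with no assumption on the sign of the curvature, the bound in (b) holds if the geodesic flow is Anosov. The bound in (a) holds if $n=2$ and there are no conjugate points.

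The bound (a) is attained on flat tori. The bound (b) is optimal on every $M$ when $\Sigma$ contains a geodesic segment (§6). Thus Theorem 1 supplies all the exponents $q>2$ missing from [Z, Theorem 1].

For example, a normalized eigenfunction on a closed hyperbolic 3-manifold satisfies, on every compact smooth surface $\Sigma$,
$$
\|e_\lambda\|_{L^2(\Sigma)}\lesssim\lambda^{1/4}(\log\lambda)^{-1/2},\qquad
\|e_\lambda\|_{L^3(\Sigma)}\lesssim\lambda^{1/3}(\log\lambda)^{-1/2}.
$$

**Theorem 2.** Let $M$ be an even asymptotically hyperbolic surface with pinched negative curvature, and let $\Sigma$ be any uniform curve. For $2<q\le\infty$, $\lambda\ge1$ and $0<\delta\le1$,
$$
\mathcal N_q(\lambda,\delta)\lesssim\lambda^{\mu(q)}\delta^{1/2}.
$$
This also holds for $q=2$ if $\Sigma$ is compact or is a complete nontrapped geodesic.

This extends [Z, Theorem 2] to general curves and to the endpoint $q=2$. I do not settle $q=2$ in Theorem 1 for general variable curvature when $n\ge3$.

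### Method

We reduce Theorem 1 to a trace estimate, on moving hyperplanes, for the Schrödinger equation that quantizes the Jacobi equation. The splitting by height follows Bourgain, Sogge and [HS]. The localization uses geodesic beams in the spirit of Canzani and Galkowski [CG]. The use of Strichartz estimates on slices comes from [Ta]. The linearized geodesic flow is also central to the estimates on $M$ in [B2, CZ2].

## 2. Quoted estimates and the reduction

Write $h=1/\lambda$, $\mathcal P=-h^2\Delta-1$ and $\mu=\mu(q)$. In §§2–4 we assume $2\le q\le q_c$, so that
$$
2\mu=\frac d2\Big(1-\frac2q\Big)+\frac1q\le\frac2q,\qquad 2\mu<1. \tag{2.1}
$$

Multiplying $g$ by a large constant changes $\lambda$ and $\delta$ by constant factors. We may therefore assume that the injectivity radius exceeds $1000$, and that $\Sigma$ is covered by patches
$$
\Sigma_j=\{x_n=0,\ |x'|\le1\}
$$
in boundedly overlapping uniform charts on $B(0,100)$. In these charts $g$ is $C^2$-close to the Euclidean metric, and $x_n$ is the signed distance from $\{x_n=0\}$.

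For $w\in C_c^\infty(B(0,10))$ put $|||w|||=\sum_{k=0}^n h^{-k}\|\mathcal P^kw\|_2$. Besides (1.1), we use three known estimates. The first two are local, with constants depending on finitely many derivatives of the metric, so they are uniform over our charts.

**(A) Small balls.** For a ball $B$ of radius $r\in[h,1]$ and any $s$,
$$
\|w\|_{L^2(B)}\lesssim r^{1/2}|||w|||,\qquad
\|w\|_{L^2(B\cap\{x_n=s\})}\lesssim(r/h)^{1/4}|||w|||.
$$
The first inequality is Sogge's bound [So], summed over unit spectral bands. For the second, sum (1.1) over unit bands and apply the result on $2B$ rescaled to unit size. This bounds the trace by
$$
C(r/h)^{1/4}r^{-1/2}\big(\|w\|_{L^2(2B)}+rh^{-1}\|\mathcal Pw\|_2\big),
$$
and the first inequality finishes the estimate.

**(B) The Kakeya–Nikodym bound** ([BS1, Theorem 1.1], interpolated with $L^2$). Let $\|w\|_{KN}$ be the supremum of the $L^2$ norms of $w$ over $h^{1/2}$-neighborhoods of unit geodesic segments. For $2<q\le q_c$ there is $s_0\in(0,1)$ with
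$$
\|w\|_q\lesssim h^{-\frac d2(\frac12-\frac1q)}|||w|||^{1-s_0}\|w\|_{KN}^{s_0}.
$$

**(C) The long-time kernel.** Fix an even Schwartz function $\Xi\ge0$ with $\widehat\Xi\in C_c^\infty$ and $\Xi\ge1$ on $[-1,1]$. For $1\le T\le c\log\lambda$, a fixed cutoff near time zero in the wave representation gives
$$
\Xi(T(\lambda-P))+\Xi(T(\lambda+P))=\Pi_{\rm loc}+\Pi_{\rm glob}.
$$
The multiplier $\Pi_{\rm loc}$ is $O(T^{-1}(1+|\lambda-P|)^{-N})$ for every $N$, and
$$
|\Pi_{\rm glob}(x,y)|\le Ce^{CT}h^{-d/2}.
$$
This holds in nonpositive curvature with bounded geometry ([HSTZ], [Z, §2.3]). It also holds on closed manifolds without conjugate points [Be, Bo], which include those with Anosov flow [Kl].

### The model equation

Along a unit-speed geodesic, use a parallel orthonormal normal frame to write the Jacobi equation as $y''=K(t)y$. The symmetric matrix $K$ is uniformly bounded and $\operatorname{tr}K=-\operatorname{Ric}(\dot\gamma,\dot\gamma)$. In nonpositive curvature, $K\ge0$. Consider
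$$
i\partial_tV+\tfrac12\Delta_zV+\tfrac12\langle K(t)z,z\rangle V=0,\qquad z\in\mathbb R^d. \tag{2.2}
$$
Put $\|f\|_*=\sup_H\|f\|_{L^q(H)}$, where $H$ ranges over affine hyperplanes. For $d=1$ this is the supremum norm. For an integer $T\ge1$, let $\mathcal S_q(T)$ be the least constant such that
$$
\sum_{i=0}^{T-1}\Big(\int_i^{i+1}\|V(t)\|_*^q\,dt\Big)^{2/q}\le\mathcal S_q(T)^2\|V(0)\|_2^2 \tag{2.3}
$$
for all geodesics and all solutions with Schwartz data.

**Theorem 3.** Suppose that $M$ has bounded geometry and satisfies (C), and that $\Sigma$ is uniform. For $2\le q\le q_c$ there is $c>0$ such that, for large $\lambda$ and integers $1\le T\le c\log\lambda$,
$$
\mathcal N_q(\lambda,1/T)\lesssim\lambda^\mu T^{-1/2}\big(1+\mathcal S_q(T)\big).
$$

We first deduce Theorem 1 from this.

## 3. Proof of Theorem 1

Bounded $\lambda$ is covered by (1.1). For large $\lambda$, each window in Theorem 1 lies in a window of Theorem 3 with $T\asymp1/\delta$. So it suffices to prove $\mathcal S_q(T)^2\lesssim T^{1-2\mu}$ for (a), and $\mathcal S_q(T)\lesssim1$ for (b).

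It is enough to estimate traces on an arbitrary measurable family of hyperplanes $H_t$, with unit normals $\nu_t$. Split the time axis into $O(1)$ sets, on each of which the $\nu_t$ lie in one closed orthant and $\langle\nu_s,\nu_t\rangle\ge3/4$. Keep one set, and define the traces to be zero at other times. Identify each $H_t$ isometrically with $\mathbb R^{d-1}$.

Let $U(t,s)$ be the unitary propagator of (2.2). For an interval $I$ put
$$
W_If=\big(U(t,0)f|_{H_t}\big)_{t\in I}.
$$
Let $J=J(t,s)$ solve $\partial_t^2J=KJ$, with $J(s,s)=0$ and $\partial_tJ(s,s)=\mathrm{Id}$. When $J$ is invertible, Mehler's formula gives the kernel of $U(t,s)$, up to a unimodular constant, as
$$
(2\pi)^{-d/2}|\det J|^{-1/2}\exp i\big(p_1(z)+p_2(z')-\langle J^{-1}z,z'\rangle\big),
$$
with real quadratic forms $p_1,p_2$.

Let $U_{ts}$ be the operator whose kernel is the restriction of this to $H_t\times H_s$. By Cramer's rule, the form $\langle J^{-1}z,z'\rangle$ on $\nu_t^\perp\times\nu_s^\perp$ has determinant $\pm\langle J\nu_s,\nu_t\rangle/\det J$. Plancherel's theorem therefore gives
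$$
\|U_{ts}\|_{1\to\infty}\lesssim|\det J|^{-1/2},\qquad
\|U_{ts}\|_{2\to2}\lesssim|\langle J\nu_s,\nu_t\rangle|^{-1/2}. \tag{3.1}
$$
These bounds are unchanged by translating the hyperplanes. So the $TT^*$ arguments below are justified by first averaging over nearby parallel hyperplanes.

The quantity $\langle J\nu_s,\nu_t\rangle$ can vanish at long times. We therefore start with intervals where the curvature is weak.

**One interval.** Suppose $|I|=\ell$ and $\ell\int_I\|K\|\le1/10$. The equation
$$
J(t,s)=(t-s)\mathrm{Id}+\int_s^t(t-r)K(r)J(r,s)\,dr
$$
gives $\|J-(t-s)\mathrm{Id}\|\le|t-s|/9$ on $I\times I$. Interpolating (3.1), we get $\|U_{ts}\|_{q'\to q}\lesssim|t-s|^{-2\mu}$. By (2.1) and Young's inequality, or Hardy–Littlewood–Sobolev when $q=q_c$,
$$
\|W_I\|_{2\to q}^2\lesssim\ell^{2/q-2\mu}. \tag{3.2}
$$
This includes $q=2$, where the right side is $\ell^{1/2}$.

**Parts (a) and (b).** Assume $K\ge0$. Divide $[0,T]$ into consecutive intervals satisfying
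$$
|I|\int_I\operatorname{tr}K=\tfrac1{10},
$$
and possibly one last interval where this quantity is smaller. Set the last interval aside. The others have length $\gtrsim1$, since $K$ is bounded. Group them into dyadic classes $\ell\le|I|<2\ell$.

Suppose that $m\ge2$ intervals of one class lie between $s$ and $t>s$. We claim that
$$
\det J(t,s)\ge\ell^d(21/20)^{m-2}. \tag{3.3}
$$
The matrix $A=J'J^{-1}$ is symmetric and nonnegative, since $(J^TJ')'=J'^TJ'+J^TKJ$. Thus $y=\det J$ satisfies $y'\ge0$ and
$$
y''/y=\operatorname{tr}K+(\operatorname{tr}A)^2-\operatorname{tr}(A^2)\ge\operatorname{tr}K.
$$
Across an interval $[t_1,t_2]$ of the class, it follows that
$$
y(t_2)\ge y(t_1)+\ell y'(t_1),\qquad \ell y'(t_2)\ge\ell y'(t_1)+y(t_1)/20.
$$
So $y+\ell y'$ grows by a factor of at least $21/20$ across each such interval. After the first one, $y\ge\ell^d$ by Rauch comparison. Using the first displayed inequality on the last one proves (3.3).

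Let $I,I'$ belong to this class, with $m$ of its intervals between them. By (3.2) with $q=2$, we have $\|W_IW_{I'}^*\|_{2\to2}\lesssim\ell^{1/2}$. For $m\ge2$, (3.1) and (3.3) give $\|W_IW_{I'}^*\|_{1\to\infty}\lesssim\ell^{-d/2}e^{-c'm}$. Hence
$$
\|W_IW_{I'}^*\|_{q'\to q}\lesssim\ell^{2/q-2\mu}e^{-c'(1-2/q)m}.
$$
For $m\le1$ the same bound follows from (3.2). Since $q>2$, Schur's test and duality give
$$
\sum_{I\text{ in the class}}\|W_If\|_q^2\lesssim\ell^{2/q-2\mu}\|f\|_2^2.
$$

Each $I$ meets $O(\ell)$ unit intervals. By subadditivity of $x^{2/q}$ and Hölder's inequality, the class contributes at most
$$
C\ell^{1-2/q}\ell^{2/q-2\mu}\|f\|_2^2=C\ell^{1-2\mu}\|f\|_2^2
$$
to (2.3). The last interval contributes at most $C(1+|I|)^{1-2\mu}\|f\|_2^2$. Summing over dyadic $\ell\le T$ proves (a). If $\operatorname{tr}K\ge a^2$, all the intervals have bounded length, which proves (b).

**Part (c).** If $d=1$, then $\mu=1/4$ for $2\le q\le4$, and $\mathcal S_2\le\mathcal S_4$.

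If $M$ is locally symmetric, choose the frame so that $K=\operatorname{diag}(k_l^2)$ is constant. Since the normals lie in one orthant,
$$
|\langle J\nu_s,\nu_t\rangle|\ge\frac34\min_l\frac{\sinh(k_l|t-s|)}{k_l},
$$
where the quotient means $|t-s|$ if $k_l=0$. Now (3.1) and Schur's test give $\mathcal S_2^2\lesssim T^{1/2}$, and $\mathcal S_2\lesssim1$ if all $k_l>0$.

**Part (d).** For an Anosov flow, $|\det J(t,s)|\gtrsim e^{c'|t-s|}$ when $|t-s|\ge1$; see [Kl] and [CZ2, (4.29)]. Repeat the proof of (b) with intervals of one small fixed length, using this in place of (3.3).

On a surface without conjugate points there is a positive Jacobi solution $y$ on $[0,T]$, and $J(t,s)=y(t)y(s)\int_s^ty^{-2}$. Change variables to $\tilde t=\int_0^ty^{-2}$ and put $\tilde F=y^{3/2}F$. Hardy–Littlewood–Sobolev gives
$$
\iint\frac{|F(t)F(s)|}{|J(t,s)|^{1/2}}\,dt\,ds
=\iint\frac{|\tilde F(\tilde t)\tilde F(\tilde s)|}{|\tilde t-\tilde s|^{1/2}}\,d\tilde t\,d\tilde s
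\lesssim\|\tilde F\|_{4/3}^2=\|F\|_{4/3}^2.
$$
Thus $\|W_{[0,T]}\|_{2\to4}\lesssim1$, and Hölder's inequality gives $\mathcal S_q^2\lesssim T^{1/2}$. ∎

## 4. Proof of Theorem 3

Let $\|u\|_2=1$, with spectrum in $[\lambda,\lambda+1/T]$. Then $\|\mathcal P^ku\|_2\le(3h/T)^k$ for all $k$.

### 4.1 Scales and calculus

Put $N_0=2(4d+1)/s_0$, taking $s_0=1$ if $q=2$. Define
$$
\rho=h^{1/2-\epsilon},\quad \theta=h^{-\epsilon}\rho,\quad \kappa=h^{N_0\epsilon},\quad \sigma=\kappa^{-10}\rho,\quad R=h^{-\epsilon}\sigma.
$$
Fix $\epsilon>0$ so small that $R\le h^{2/5}$. The letter $\Lambda$ denotes a quantity $Ce^{CT}$, where $C$ may change finitely many times. Choose $c$ so small that $\Lambda\le h^{-\epsilon/10}$ each time. Fix a smooth even cutoff $\chi$, equal to one on $[-1,1]$ and supported in $[-2,2]$.

Let $S$ be the class of symbols with $|\partial^\alpha a|\le C_\alpha\rho^{-|\alpha|}$, and let $\operatorname{Op}$ be left semiclassical quantization. We use the standard calculus [Zw, Chapters 4 and 9]. These operators are bounded on $L^2$. Products, adjoints and coordinate changes have support-preserving expansions in powers of $h/\rho^2=h^{2\epsilon}$.

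Call a term *negligible* if, for every $N$, it is $O(h^N)$ times the $L^2$ norms of finitely many functions $h^{-k}\mathcal P^ku$ near the patch or geodesic segment under discussion. The squares of such terms sum over patches, or integrate over $S^*M$, to $O(h^\infty)$. We omit them from inequalities.

Remainders in the calculus are negligible in every Sobolev norm. So is $\operatorname{Op}(a)u$ when $a\in S$ is supported where $\big||\xi|_g-1\big|\ge\rho$, because each division by the symbol of $\mathcal P$ gains $h/\rho$.

**Lemma 4.** Let $A_\iota=\operatorname{Op}(a_\iota)$ act in uniform charts that may depend on $\iota$, with symbols bounded in $S$ and uniformly compactly supported. Suppose that the indices whose chart meets any given unit ball have measure $h^{-O(1)}$. If every covector lies in $\operatorname{supp}a_\iota$ for a set of indices of measure at most $D$, then
$$
\int\|A_\iota f\|_2^2\,d\iota\lesssim\big(D+O(h^\infty)\big)\|f\|_2^2.
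$$

*Proof.* In a fixed chart, $A_\iota^*A_\iota$ has, modulo $O(h^\infty)$, a symbol bounded in $S$ and supported in $\operatorname{supp}a_\iota$. The integral of these symbols has $S$-seminorms $O(D)$. Apply $L^2$ boundedness and sum over a uniform partition of unity. ∎

### 4.2 Large values

Put $\Theta=h^{-d/4-\epsilon/16}$ and $\Omega=\{x\in\Sigma:|u(x)|>\Theta\}$. The number $A=\|u\|_{L^q(\Omega)}$ is finite by (1.1). Choose $F$ supported in $\Omega$ with $\|F\|_{q'}=1$ and $\int_\Sigma u\bar F=A$. Then $\|F\|_1\le|\Omega|^{1/q}\le A/\Theta$.

By Cauchy–Schwarz, (C) and (1.1),
$$
A^2\le\langle(\Pi_{\rm loc}+\Pi_{\rm glob})F,F\rangle
\lesssim T^{-1}h^{-2\mu}+\Lambda h^{\epsilon/8}A^2.
$$
Absorbing the last term gives
$$
\|u\|_{L^q(\Omega)}\lesssim h^{-\mu}T^{-1/2}. \tag{4.1}
$$
Off $\Omega$ it will suffice to estimate errors in $L^2$, because (2.1) and $q\le4$ give
$$
\Theta^{q-2}h^{-1/2}\le h^{-q\mu-\epsilon/8}. \tag{4.2}
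$$

### 4.3 Removing waves transverse to $\Sigma$

In the $j$th chart let $w_j=\psi_0u$, where $\psi_0\in C_c^\infty(B(0,4))$ equals one on $B(0,3)$. Put $m_j=|||w_j|||$. Commuting $\psi_0$ with powers of $\mathcal P$ and using elliptic regularity gives $\sum_jm_j^2\lesssim1$. Define
$$
f_j=\big(\chi(hD_n/\theta)w_j\big)\big|_{x_n=0}.
$$
We drop $j$ while working in one chart.

Let $\mathcal G$ be the $2d$-dimensional manifold of oriented geodesics through $B(0,20)$, and let $\pi(x,\xi)\in\mathcal G$ be the geodesic determined by a nonzero covector. For $b$ on $\mathcal G$ with $|\partial^\alpha b|\lesssim\rho^{-|\alpha|}$, put
$$
A_b=\operatorname{Op}\big(\psi(x)\,\chi(4(|\xi|_g-1))\,b(\pi(x,\xi))\big),
$$
where $\psi\in C_c^\infty(B(0,10))$ equals one on $B(0,5)$. Then $w-A_1w$ is negligible.

For any such family of functions $b$ whose supports overlap at most $D\ge1$ times,
$$
\sum_b|||A_bw|||^2\lesssim Dm^2. \tag{4.3}
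$$
To see this, let $p=|\xi|_g^2-1$ and let $a$ be the symbol of $A_b$. Applying $l$ arbitrary derivatives to $a$, mixed with any number of derivatives along $H_p$, costs $O(\rho^{-l})$. This is clear in coordinates straightening $H_p$. The symbol of $[\mathcal P,A_b]$ has the expansion
$$
-ihH_pa+\sum_{l\ge2}h^lL_la,
$$
where $L_l$ is a differential operator of order at most $l$. It is therefore $h$ times a symbol with the same derivative bounds and support as $a$. Iterate this and apply Lemma 4 to get (4.3).

**Lemma 5.** $\|u-f\|_{L^2(\Sigma_j)}^2\lesssim h^{-1/2+\epsilon/4}m^2$.

*Proof.* Put $r=\rho/\theta=h^\epsilon$. Cover $\Sigma_j$ by balls $B$ of radius $r$ with $r$-separated centers $x_B'$. Consider the geodesics determined by covectors with
$$
|x'-x_B'|\le2r,\qquad |x_n|\le2\rho,\qquad |\xi_n|\ge\theta,\qquad \tfrac12\le|\xi|_g\le2.
$$
Choose $b_B$ equal to one within distance $\rho$ of this set of geodesics, and supported within distance $2\rho$.

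By disjointness of supports, $(1-\chi(hD_n/\theta))(w-A_{b_B}w)$ is negligible on $B\cap\Sigma_j$. The operator $\chi(hD_n/\theta)$ is convolution in $x_n$ with a kernel bounded in $L^1$. So (A) gives
$$
\|u-f\|_{L^2(B\cap\Sigma_j)}^2\lesssim(r/h)^{1/2}|||A_{b_B}w|||^2. \tag{4.4}
$$

We now bound the overlap. A unit-speed geodesic $x(t)$ in $\operatorname{supp}b_B$ has a time at which
$$
|x'(t)-x_B'|\le3r,\qquad |x_n(t)|\le C\rho,\qquad |\dot x_n(t)|\ge\theta/4.
$$
Divide its parameter range into $O(r^{-1/4})$ intervals of length $r^{1/4}$. On each, $x_n$ agrees in $C^1$, up to $O(h)$, with a Taylor polynomial $Q$ of degree $O_\epsilon(1)$.

The set $\{|Q|\le2C\rho,\ |Q'|\ge\theta/8\}$ is a union of $O_\epsilon(1)$ intervals. On each of them $Q$ is monotone, so each has length $O(\rho/\theta)=O(r)$. Hence a geodesic lies in only $O(r^{-1/4})$ of the supports. Summing (4.4) and using (4.3) proves the lemma. ∎

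### 4.4 Separating tangential frequencies

Choose $\beta\in C_c^\infty(\mathbb R^d)$ whose integer translates sum to one. Put
$$
Q_k=\beta(hD'/\sigma-k),\quad k\in\mathbb Z^d,\qquad Y=\sum_{j,k}\|Q_kf_j\|_q^q.
$$
This sum is finite, since the $j$th patch contributes at most $h^{-O(1)}m_j^q$.

We will use the following observation. The number $Q_kf(x')$ is the value at $x=(x',0)$ of $\operatorname{Op}(c_{k,x})w$, where
$$
c_{k,x}(\tilde x,\xi)=\chi(|\tilde x-x|/\rho)\,\beta(\xi'/\sigma-k)\,\chi(\xi_n/\theta)\in S. \tag{4.5}
$$

**Lemma 6.** $\|u\|_{L^q(\Sigma)}^q\lesssim h^{-q\mu}T^{-q/2}+Y$.

*Proof.* For $q=2$, use Lemma 5 and Plancherel's theorem. Suppose $q>2$, and fix a chart.

Take a partition of unity $b_\alpha$ on $\mathcal G$ at scale $\rho$, with $\rho$-separated centers $\gamma_\alpha$. Call $\alpha$ *heavy* if $\|A_{b_\alpha}w\|_2>\kappa m$, and *light* otherwise. By (4.3), there are $O(\kappa^{-2})$ heavy indices. Let $w^\sharp$ and $w^\flat$ be the sums of the heavy and light pieces, and define $f^\sharp,f^\flat$ from them as $f$ was defined from $w$. Then $|||w^\flat|||\lesssim m$, again by (4.3).

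Write $-\gamma$ for $\gamma$ with reversed orientation. In our nearly Euclidean chart the following holds:

$(*)$ If $\operatorname{dist}(\gamma,\pm\gamma')\ge\omega$ for both signs, the $C\rho$-neighborhoods of $\gamma$ and $\gamma'$ meet in a set of diameter $O(\rho/\omega)$.

*The light part.* Fix a geodesic $\gamma$ and put $D=\kappa^{-2/(4d+1)}$. There are $O(D^{2d})$ light pieces with $\gamma_\alpha$ within $D\rho$ of $\pm\gamma$. Their sum has $L^2$ norm $O(D^{2d}\kappa m)$.

For the other light pieces, cover the $h^{1/2}$-tube about $\gamma$ by balls $B$ of radius $2\rho$ with $\rho$-separated centers on $\gamma$. Let $b_B$ be the sum of those remaining $b_\alpha$ for which $\gamma_\alpha$ passes within $C\rho$ of $B$. On $B$, the sum of the remaining pieces equals $A_{b_B}w$.

By $(*)$, the supports of the $b_B$ overlap $O((D\rho)^{-1})$ times. By (A) and (4.3), the remaining pieces have squared $L^2$ norm $O(m^2/D)$ on the tube. Hence
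$$
\|w^\flat\|_{KN}\lesssim(D^{2d}\kappa+D^{-1/2})m\lesssim\kappa^{1/(4d+1)}m.
$$
Hölder's inequality in $x_n$, estimate (B) and the choice of $N_0$ now give
$$
\|f^\flat\|_q\lesssim(\theta/h)^{1/q}\|w^\flat\|_q\lesssim h^{-\mu+\epsilon}m. \tag{4.6}
$$
The function $\sup_k|Q_kf^\flat|$ obeys the same bound, since the kernels of all the $Q_k$ have the same absolute value.

*The heavy part.* Let $X$ be the set of points lying within $C\rho$ of two heavy geodesics with $\operatorname{dist}(\gamma_\alpha,\pm\gamma_{\alpha'})\ge\sigma$. By $(*)$, it is covered by $O(\kappa^{-4})$ balls of radius $O(\kappa^{10})$. So (A) gives
$$
\|u\|_{L^2(\Sigma_j\cap X)}^2\lesssim\kappa h^{-1/2}m^2. \tag{4.7}
$$

At $x\notin X$, all heavy geodesics passing within $C\rho$ have the same direction, up to sign and an error $O(\sigma)$. By (4.5) and ellipticity away from $|\xi|_g=1$, all but $O(1)$ of the terms $Q_kf^\sharp(x')$ are negligible, as is their sum. Therefore, on $\Sigma_j\setminus X$,
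$$
|f|\lesssim\sup_k|Q_kf|+|f^\flat|+\sup_k|Q_kf^\flat|.
$$

Off $\Omega$ we have $|u|^q\lesssim|f|^q+\Theta^{q-2}|u-f|^2$. Combining these facts with Lemma 5, (4.2), (4.6) and (4.7), we obtain
$$
\int_{\Sigma_j\setminus\Omega}|u|^q\lesssim\sum_k\|Q_kf_j\|_q^q+h^{-q\mu+\epsilon/8}m_j^2.
$$
Sum over $j$, use $h^{\epsilon/8}\lesssim T^{-q/2}$, and add (4.1). ∎

### 4.5 Beams of length $T$

It remains to prove
$$
Y^{2/q}\lesssim h^{-2\mu}T^{-1}\mathcal S_q(T)^2+O(h^\infty). \tag{4.8}
$$

Let $\phi_t$ be the geodesic flow. For $\zeta\in S^*M$, pull $u$ back by Fermi coordinates $(t,y)$ along the geodesic of $\zeta$. These coordinates need only be locally injective. Let $(\tau,\eta)$ be the dual variables, and let $\Phi(t)$ be the fundamental matrix of $\dot y=\eta$, $\dot\eta=Ky$. Define
$$
a_\zeta=\chi\big(|\Phi(t)^{-1}(y,\eta)|/R\big)\,\chi\big((\tau-1)/R\big),\qquad v=v_\zeta=\operatorname{Op}(a_\zeta)u.
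$$
Cutoffs equal to one for $-30\le t\le T+30$ and $|y|\le50$ are understood. Since $\|\Phi^{\pm1}\|\le\Lambda$, the symbols $a_\zeta$ are bounded in $S$.

For $0\le i<T$ and a small fixed $c_1>0$, put
$$
E(\zeta,i)=\{\zeta'\in S^*M:\ \operatorname{dist}(\phi_{-t}\zeta',\zeta)\le c_1R\ \text{ for some }t\in[i,i+1]\}.
$$
By Gronwall's inequality, trajectories starting within $O(R)$ of $\zeta$ differ from their linearizations by $O(\Lambda R^2)$ over our time interval. Since $\Lambda R^2+\Lambda\sigma\ll R$, we have two consequences.

1. The symbol $a_\zeta$ equals one within distance $C\sigma$ of $E(\zeta,i)$, lifted to the Fermi chart near $t=i$.
2. If a covector at time $t$ lies in $\operatorname{supp}a_\zeta$, its normalization $\zeta'$ satisfies $\operatorname{dist}(\phi_{-t}\zeta',\zeta)\lesssim R$.

A tube of radius comparable to $R$ about a unit orbit segment in $S^*M$ has volume comparable to $R^{2d}$. In particular,
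$$
\operatorname{vol}\{\zeta:\zeta'\in E(\zeta,i)\}\asymp R^{2d}\quad\text{for all }\zeta',i. \tag{4.9}
$$

**Lemma 7.**
$$
\int_{S^*M}\sum_{i=0}^{T-1}\Big(\int_{i-1}^{i+2}\|v_\zeta(t)\|_*^q\,dt\Big)^{2/q}d\zeta\lesssim h^{-2\mu}\mathcal S_q(T)^2R^{2d}.
$$

*Proof.* Let $P_0=\operatorname{Op}(p_0)$, where
$$
p_0=\tau-1+\tfrac12\big(|\eta|^2-\langle Ky,y\rangle\big).
$$
In Fermi coordinates, $g^{tt}=1-\langle Ky,y\rangle+O(|y|^3)$. The other coefficients are Euclidean up to $O(|y|^2)$, and the Christoffel symbols vanish at $y=0$. So the full symbol of $(1+hD_t)P_0-\mathcal P$ is $O(s^3+hs)$, where $s=|y|+|\eta|+|\tau-1|$. On $\operatorname{supp}a_\zeta$ it has $S$-seminorms $O(\Lambda R^3)$.

The first factor of $a_\zeta$ is invariant under the flow of $p_0$. Thus
$$
H_{p_0}a_\zeta=\tfrac12\langle K'y,y\rangle\,\partial_\tau a_\zeta,
$$
which has $S$-seminorms $O(\Lambda R)$. The higher terms of $[P_0,\operatorname{Op}(a_\zeta)]$ are $O(h^2\rho^{-2})$ in $S$. Since $R\le h^{2/5}$, we conclude that for $-1\le t\le T+1$,
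$$
P_0v=\operatorname{Op}\Big(\frac{a_\zeta}{1+\tau}\Big)\mathcal Pu+h^{1+\epsilon}\operatorname{Op}(a_\zeta')u
$$
up to a negligible term. Here $a'_\zeta$ is bounded in $S$ and supported in $\operatorname{supp}a_\zeta$.

On each unit time interval, apply Lemma 4 with index $\zeta$. By consequence 2 above, we may take $D=CR^{2d}$. Since $\|\mathcal Pu\|_2\lesssim h/T$ and $h^\epsilon\lesssim1/T$, we get
$$
\int_{S^*M}\Big(T^{-1}\|v\|_2^2+Th^{-2}\|P_0v\|_2^2\Big)d\zeta\lesssim R^{2d}, \tag{4.10}
$$
with norms taken over $[-1,T+1]\times\mathbb R^d$.

Write $v=e^{it/h}h^{-d/4}V(t,y/\sqrt h)$. Then $\|v(t)\|_*=h^{-\mu}\|V(t)\|_*$, and $V$ solves (2.2) with a source of norm $h^{-1}\|P_0v(t)\|_2$. Choose $t_0$ with $\|V(t_0)\|_2^2\le T^{-1}\|v\|_2^2$, and apply Duhamel's formula from $t_0$.

By subdivision, $\mathcal S_q(T+2)^2\le3\mathcal S_q(T)^2$. Minkowski's inequality and Cauchy–Schwarz in time now bound the sum in the lemma by $Ch^{-2\mu}\mathcal S_q(T)^2$ times the integrand of (4.10). ∎

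### 4.6 Averaging over beams

By (4.5), the terms $Q_kf_j(x')$ are negligible unless $|x'|\le5$ and $\big||(\sigma k,0)|_g-1\big|\lesssim\sigma$. Discard the other terms from $Y$.

Map each remaining triple $(j,k,x')$ to the unit covector at $(x',0)$ in direction $(k,0)$. Let $\mathfrak m$ be the measure on $S^*M$ obtained by pushing forward $|Q_kf_j(x')|^q\,dx'$. Its total mass is $Y$.

**Lemma 8.** $\displaystyle\mathfrak m(E(\zeta,i))\lesssim\int_{i-1}^{i+2}\|v_\zeta(t)\|_*^q\,dt$.

*Proof.* Only $O(1)$ patches contribute, so fix one. For a triple mapped into $E(\zeta,i)$, consequence 1 shows that $a_\zeta=1$ on the support of the symbol (4.5). We may therefore replace $u$ by $v$ in $Q_kf_j(x')$. We may also truncate the convolution kernels of $Q_k$ and $\chi(hD_n/\theta)$ at distance $h^{1/2}$. Both changes are negligible.

The kernels of the $Q_k$ are lattice modulations of one rapidly decreasing function. Apply Bessel's inequality on each period cube, then $\ell^2\subset\ell^q$ and Jensen's inequality. For $x=(x',0)$, summing over the relevant $k$, we get
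$$
\sum_k|Q_kf_j(x')|^q\lesssim\int|v(x+z)|^q\,\Psi(z)\,dz,
$$
where $\Psi\ge0$ is supported in $|z|\le2h^{1/2}$ and $\|\Psi\|_1\lesssim1$.

Let $\Gamma\subset\{x_n=0\}$ be the set of contributing base points. It remains to estimate $\int_{\Gamma+z}|v|^q$ uniformly in $z$. The covectors in question are dual to vectors tangent to $\{x_n=0\}$, and lie within $\Lambda R$ of the central orbit. Thus on $\Gamma+z$, in Fermi coordinates,
$$
t\in[i-1,i+2],\qquad |y|\le\Lambda R,\qquad |\partial_tx_n|\le\Lambda R.
$$

By the coarea formula we may integrate over the slices of constant $t$, with bounded Jacobian. By Taylor's formula, each slice lies in a graph of bounded slope and of height $O(\Lambda R^2)$ over an affine hyperplane. The $L^q$ norm of $v(t)$ on the slice is therefore at most
$$
C\|v(t)\|_*+\Lambda R^2\|\nabla_yv(t)\|_*.
$$

Up to a negligible term, $v(t)$ has frequencies at most $\Lambda R/h$. The norm $\|\cdot\|_*$ is translation invariant, so Bernstein's inequality gives $\|\nabla_yv(t)\|_*\le\Lambda Rh^{-1}\|v(t)\|_*$. Since $\Lambda R^3/h\le1$, the lemma follows. ∎

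We can now finish. Use (4.9), then the trivial bound $\mathfrak m(E(\zeta,i))\le Y$, and then Lemmas 7 and 8:
$$
\begin{aligned}
TR^{2d}\,Y&\lesssim\int_{S^*M}\sum_i\mathfrak m(E(\zeta,i))\,d\zeta\\
&\le Y^{1-2/q}\int_{S^*M}\sum_i\mathfrak m(E(\zeta,i))^{2/q}\,d\zeta\\
&\lesssim Y^{1-2/q}\big(h^{-2\mu}\mathcal S_q(T)^2R^{2d}+O(h^\infty)\big).
\end{aligned}
$$
This is (4.8). With Lemma 6, it proves Theorem 3. ∎

## 5. Proof of Theorem 2

Put $L=\log(2+\lambda)$. Theorem 1(b),(c), interpolated with the $L^\infty$ bound from (C), gives
$$
\mathcal N_q(\lambda,1/L)\lesssim\lambda^\mu L^{-1/2},\qquad2\le q\le\infty. \tag{5.1}
$$
By orthogonality, this settles $\delta\ge1/L$. Assume $\delta\le1/L$, and let $\|u\|_2=1$ with spectrum in $[\lambda,\lambda+\delta]$. Then $f=(\Delta+\lambda^2)u$ has norm at most $3\lambda\delta$.

We use one further known estimate. For each compact $\mathcal K\subset M$,
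$$
\|u\|_{L^2(\mathcal K)}^2\le C_{\mathcal K}\,\delta L. \tag{5.2}
$$
It follows by Stone's formula from the cutoff resolvent bound $O(\lambda^{-1}\log\lambda)$ and, for bounded $\lambda\ge1$, from limiting absorption. See [HSTZ] and [Z, §§3.1, 3.4].

On each end, choose the angle $\omega$ proportional to boundary arclength and shift the radial variable, so that
$$
g=dr^2+\varphi^2d\omega^2,\qquad \omega\in\mathbb R/2\pi\mathbb Z,\qquad \varphi=(1+O(e^{-r}))\sinh r.
$$
The error estimate holds with all derivatives. Extend $r$ smoothly to $M$.

A uniform curve has length $O(e^k)$ in the shell $\{k\le r\le k+1\}$. A nontrapped geodesic has length $O(1)$ in each shell, because $\ddot r=(\partial_r\varphi/\varphi)(1-\dot r^2)$ in the ends. In particular it is uniform. When $q=2$, we assume only that $\Sigma$ is uniform and has bounded length in each shell.

**Step 1: growth of mass.** We show that for $R\ge1$ and $k=0,1,2$,
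$$
\|\nabla^ku\|_{L^2(r\le R)}^2\lesssim\lambda^{2k}\delta(R+L). \tag{5.3}
$$
We use a radial energy of the kind in [CV]. On an end, $w=\varphi^{1/2}u$ satisfies
$$
w''+\partial_\omega(\varphi^{-2}\partial_\omega w)+(\lambda^2-V)w=\varphi^{1/2}f,
$$
with $V=\frac14+O(e^{-r})$ and $V'=O(e^{-r})$. With norms in $L^2(d\omega)$, put
$$
m(r)=\|w\|^2,\qquad A(r)=\|\varphi^{-1}\partial_\omega w\|^2,\qquad E(r)=\|w'\|^2+\langle(\lambda^2-V)w,w\rangle-A.
$$
For $r\ge r_1$, with $r_1$ large,
$$
E\ge\tfrac12\lambda^2m-A,\qquad E'\ge A-2\|\varphi^{1/2}f\|\,\|w'\|-Ce^{-r}m.
$$

Let $Z=\int_{r_1}^\infty e^{-r}m\,dr$. Since $E$ is integrable, we may integrate the second inequality to infinity. This gives
$$
\tfrac12\lambda^2m(r)+\int_r^\infty A\le A(r)+C(\lambda^2\delta+Z),
$$
with $C$ independent of $r_1$.

Integrate over $[r_1,R]$, where $R\ge r_1+1$. The integral of $A$ on the right is absorbed by the left side, except over $[r_1,r_1+1]$. There we use (5.2) and elliptic regularity. We obtain
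$$
\int_{r_1}^Rm\le C_{r_1}\delta L+C(R-r_1)(\delta+\lambda^{-2}Z).
$$
This also holds for $r_1\le R\le r_1+1$, by (5.2).

Multiplying by $e^{-R}$ and integrating gives $Z\le C_{r_1}\delta L+Ce^{-r_1}Z$. For a large fixed $r_1$, it follows that $Z\lesssim\delta L\lesssim\lambda^2\delta$. This proves (5.3) for $k=0$. Elliptic regularity gives $k=1,2$.

**Step 2: the region $r\le R$, where $R=C_1L$.** Decompose the spectrum into windows of width $1/L$ in $[\lambda/2,2\lambda]$, and unit windows elsewhere. By (5.1), (1.1) and Cauchy–Schwarz, every $v\in H^2(M)$ satisfies
$$
\|v\|_{L^q(\Sigma)}\lesssim\lambda^\mu L^{-1/2}\Big(\|v\|_2+\frac L\lambda\|(\Delta+\lambda^2)v\|_2\Big).
$$
Take $v=\chi(r/R)u$. By (5.3) and $\delta\le1/L$,
$$
\|v\|_2\lesssim(\delta L)^{1/2},\qquad \|(\Delta+\lambda^2)v\|_2\lesssim\lambda(\delta/L)^{1/2}.
$$
Hence $\|u\|_{L^q(\Sigma\cap\{r\le R\})}\lesssim\lambda^\mu\delta^{1/2}$ for any fixed $C_1$.

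**Step 3: the region $r\ge R$.** Multiply $u$ by a fixed cutoff to one end, and regard the result $v$ as a function on $\mathbb H^2$ in polar coordinates. The two metrics differ by $O(e^{-r})$, so (5.3) gives
$$
(\Delta_{\mathbb H}+\lambda^2+i\lambda\delta)v=F_1+F_2,\qquad
\|F_1\|_2\lesssim\lambda\delta,\qquad \|e^{3r/4}F_2\|_2\lesssim\lambda^2(\delta L)^{1/2}.
$$
Let $\mathcal R$ be the inverse of the operator on the left, and write $s=\operatorname{dist}_{\mathbb H}(x,y)$. We use the explicit resolvent and spectral density of $\mathbb H^2$ [Bor, Chapter 4].

*The term $F_2$.* The kernel of $\mathcal R$ is dominated by a constant multiple of the Legendre function $Q_{-1/2}(\cosh s)$. This is $O(1+|\log s|)$ for $s\le1$ and $O(e^{-s/2})$ for $s\ge1$. The hyperbolic law of cosines gives
$$
\int_0^{2\pi}e^{-s}\,d\omega_y\lesssim e^{-\max(r(x),r(y))}.
$$
By Cauchy–Schwarz,
$$
|\mathcal RF_2(x)|\lesssim\lambda^2(\delta L)^{1/2}e^{-r(x)/2}.
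$$
By the shell bounds, the $L^q$ norm of $e^{-r/2}$ on $\Sigma\cap\{r\ge R\}$ is $O(e^{-c_qR})$ for some $c_q>0$. For large $C_1$, this term therefore contributes $O(\delta^{1/2})$.

*The term $F_1$.* Write the spectrum of $-\Delta_{\mathbb H}$ as $\frac14+\xi^2$. For $\xi\ge\frac12$, the spectral density in $\xi$ has kernel
$$
O\big(\xi(1+\xi\sinh s)^{-1/2}\big);
$$
see also [Z, §3.2]. We claim that on the part of $\Sigma$ in this end, it has $L^{q'}\to L^q$ norm $O(\xi^{2\mu})$.

For $s\le1$ this follows from Young's inequality, in its weak-type form when $q=4$. For $s\ge1$ the kernel is $O(\xi^{1/2}e^{-s/2})$. When $q>2$, convolution with $e^{-s/2}$ maps $L^{q'}(\mathbb H^2)$ to $L^q(\mathbb H^2)$ by the Kunze–Stein inequality [Co]. This passes to $\Sigma$, because the kernel varies by bounded factors on unit balls and $\Sigma$ has bounded length in each. When $q=2$, use Schur's test, the shell bound and $s\ge|r(x)-r(y)|$. This proves the claim.

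The range $\xi\le\frac12$ is handled by the Sobolev trace inequality. By $TT^*$,
$$
\|\mathcal R\|_{L^2\to L^q(\Sigma)}^2\lesssim\lambda^{-4}+\int_{1/2}^\infty\frac{\xi^{2\mu}\,d\xi}{(\xi^2+\frac14-\lambda^2)^2+\lambda^2\delta^2}\lesssim\lambda^{2\mu-2}\delta^{-1}.
$$
Thus $\mathcal RF_1$ contributes $O(\lambda^\mu\delta^{1/2})$. There are finitely many ends, so Theorem 2 follows. ∎

## 6. Sharpness

Let $2\le q\le q_c$.

**The bound (a).** On $\mathbb R^n/2\pi\mathbb Z^n$, take $\Sigma=\{x_n=0\}$, $\lambda\in\mathbb N$ and $N=(\lambda\delta)^{1/2}$. The function
$$
u=e^{i\lambda x_1}\sum_{k\in\mathbb Z^d,\ |k|\le N}e^{ik\cdot(x_2,\dots,x_n)}
$$
has spectrum in $[\lambda,\lambda+\delta]$ and $L^2$ norm comparable to $N^{d/2}$. Also $|u|\gtrsim N^d$ on a subset of $\Sigma$ of measure $\gtrsim N^{-(d-1)}$. Hence
$$
\mathcal N_q(\lambda,\delta)\gtrsim N^{d/2-(d-1)/q}=(\lambda\delta)^{\mu}.
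$$

**The bound (b).** Suppose $\Sigma$ contains a geodesic segment in its interior. In Fermi coordinates along it, put
$$
w=e^{it/h}\psi(t)\,h^{-d/4}\chi(|y|/\sqrt h),
$$
with $\psi$ a nonzero bump function. Then $\|w\|_2+h^{-1}\|\mathcal Pw\|_2\lesssim1$ and $\|w\|_{L^q(\Sigma)}\gtrsim\lambda^\mu$.

By (1.1) and Cauchy–Schwarz, the part of $w$ with $|P-\lambda|>C_0$ has trace norm $O(C_0^{-1/2}\lambda^\mu)$. Fix $C_0$ large, and split $[\lambda-C_0,\lambda+C_0]$ into $O(1/\delta)$ windows of width $\delta$. By orthogonality, there is $\lambda'=\lambda+O(1)$ with
$$
\mathcal N_q(\lambda',\delta)\gtrsim\lambda^\mu\delta^{1/2}.
$$
This holds for every $0<\delta\le1$, so Theorem 2 is also sharp for $2\le q\le4$. For $q\ge4$, see the spherical example in [Z, §6.1].
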